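# The dx/x law for critical stochastic dynamical systems: sharp conditions, infinite variance and matrix coefficients

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $\Psi,\Psi_1,\Psi_2,\dots$ be i.i.d., jointly measurable random maps of a closed set $\mathcal X\subset\mathbb R^d$ into itself. Put $X_n=\Psi_n(X_{n-1})$ and $Pf(x)=\mathbb Ef(\Psi(x))$. A Radon measure $\nu$ is *invariant* if $\nu P=\nu$.

For $d=1$, we say that $\nu$ obeys the *$dx/x$ law* at $+\infty$ with constant $c$ if $\nu(z\,\cdot)\to c\,da/a$ vaguely on $(0,\infty)$ as $z\to\infty$. The law at $-\infty$ is defined symmetrically.

### Previous work

The best general one-dimensional result I know of is Theorem 1.1 of Brofferio and Buraczewski [BB], which builds on [BBE, Bu, BBD]. It assumes that $\Psi$ is continuous, that $\log A$ is centred and non-arithmetic, and that for some $0\le p<1$ and $\varepsilon>0$,
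$$|\Psi(x)-Ax|\le B_0(1+|x|^p),\qquad \mathbb E(|\log A|+\log^+B_0)^{2+\varepsilon}<\infty. \tag{1.1}$$
Every invariant Radon measure charging all neighbourhoods of $+\infty$ then obeys the $dx/x$ law with $c>0$.

Alsmeyer and Iksanov [AI] allow heavier tails for the nonnegative affine recursion, but study recurrence rather than the tail of $\nu$. Denisov, Korshunov and Wachtel [DKW] describe invariant measures of chains with asymptotically zero drift in terms of the first two moments of the jumps. After taking logarithms, their theory may overlap with the finite-variance, half-line case of Theorem 1 below.

In higher dimensions, the exact limit is known for similarity matrices [BBD, K]. For positive matrices, under power moment assumptions, Grama, Mentemeier and Xiao [GMX] improved [BPP] by bounding the mass of dilated sets above and below by constants. They describe the existence of the limit as currently out of reach.

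### Setting in dimension one

Let $A>0$ and $B\ge1$ be random variables, and let $\delta:[0,\infty)\to[0,\frac14]$ be a random nonincreasing function. The quadruples $(\Psi_n,A_n,B_n,\delta_n)$ are i.i.d. Assume that a.s.
$$|\Psi(x)-Ax|\le B+|Ax|\,\delta(\log^+|Ax|)\qquad\text{for all }x\in\mathcal X. \tag{AL}$$

Write $\xi=\log A$, $\eta=\log B$ and $S_n=\xi_1+\dots+\xi_n$. We assume only that $S_n$ *oscillates*: $\limsup S_n=\infty$ and $\liminf S_n=-\infty$ a.s.

Let $T=\inf\{n\ge1:S_n>0\}$ and $\hat T=\inf\{n\ge1:S_n\le0\}$. The ladder heights are $H=S_T$ and $\hat H=-S_{\hat T}$. Let $U$ and $V$ be their respective renewal measures, including the zeroth renewal. We write $U(s)=U([0,s])$ and $V(s)=V([0,s])$; both vanish for $s<0$. Our hypotheses are
$$\mathbb E\big[U(\log^+(B/A))\,V(\log B)\big]<\infty, \tag{C}$$
$$\mathbb E\int_0^\infty\delta(s)\,ds<\infty. \tag{D}$$

### New results

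**Theorem 1 (no moment assumption on $\log A$).** Assume (AL), (C) and (D), and let $\nu$ be an invariant Radon measure. There is $\kappa\in[0,\infty)$, positive if and only if $\nu$ charges every neighbourhood of $+\infty$, such that:

(i) $\nu(1,z]/U(\log z)\to\kappa$ as $z\to\infty$;

(ii) if $\xi$ is non-arithmetic, then $\nu$ obeys the $dx/x$ law at $+\infty$ with constant $\kappa/\mathbb EH$, read as $0$ if $\mathbb EH=\infty$.

The same holds at $-\infty$. If $\Psi$ is continuous, a nonzero invariant Radon measure exists.

Under these hypotheses, therefore, the conclusion of [BB] holds *if and only if* $\mathbb EH<\infty$. In stable domains of attraction we also find the correct normalisation when it fails.

**Theorem 2 (local law with infinite variance).** In Theorem 1, suppose that $\xi$ is centred, non-arithmetic and in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Suppose also that $\mathbb E\delta(s)=O(s^{-2})$. Let $\rho=\lim\mathbb P(S_n>0)$. Then for $0<a<b$,
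$$\frac{\log z}{U(\log z)}\,\nu[az,bz]\longrightarrow\kappa\,\alpha\rho\,\log\frac ba .$$

Call $\nu$ *logarithmic* if $\nu\{z<|x|\le ez\}$ stays between two positive constants for large $z$.

**Theorem 3 (necessity).** Assume $\mathbb E\xi=0$ and $\mathbb EH<\infty$.

(a) Suppose $\liminf_{s\to\infty}V(\lambda s)/V(s)>1$ for some $\lambda>1$. If $\Psi(x)=Ax+Q$, with $Q$ real, has a logarithmic invariant measure, then (C) holds for $B=\max(1,|Q|)$.

(b) Let $b\ge1$ be a constant. If both $Ax+B$ on $[0,\infty)$ and $\max(Ax-B,b)$ on $[b,\infty)$ have logarithmic invariant measures, then (C) holds.

(c) Let $\xi$ be non-arithmetic with finite variance, and let $\delta$ be deterministic. If $\max\{1,Ax(1+\delta(\log^+Ax))\}$ on $[1,\infty)$ has a logarithmic invariant measure, then (D) holds.

For large $b$, neither system in (b) preserves a nonempty compact set, because its largest point moves up with positive probability. So for centred non-arithmetic $\xi$ with $\mathbb EH<\infty$, no weaker condition on the law of $(A,B)$ can replace (C) in Theorem 1.

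**Corollary.** Let $\log A$ be centred and non-arithmetic with finite variance. Assume $\mathbb P(Ax+Q=x)<1$ for all $x$. The recursion $x\mapsto Ax+Q$ has an invariant Radon measure obeying the $dx/x$ law at $\pm\infty$, with finite constants not both zero, **if and only if** $\mathbb E(\log^+|Q|)^2<\infty$.

The same method gives the limit left open in [GMX], under second logarithmic moments only. Here $|x|$ is the $\ell^1$ norm and $\bar x=x/|x|$.

**Theorem 4 (positive matrices).** Let $\mathcal X=\mathbb R_+^d$ and $|\Psi(x)-Ax|\le B$, where $B\ge1$ and $A$ is a random matrix with positive entries. Assume that:

- $\max A_{ij}\le\varkappa\min A_{ij}$ a.s., for a constant $\varkappa$;
- $\mathbb E(\log\|A\|)^2+\mathbb E(\log B)^2<\infty$, and the top Lyapunov exponent is $0$;
- the logarithms of the Perron eigenvalues $\lambda_g$, where $g$ ranges over finite products of positive matrices from the support of $A$, generate a dense subgroup of $\mathbb R$.

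Let $\pi$ be the stationary law of $\theta\mapsto\overline{A\theta}$ on the simplex. For every invariant Radon measure $\nu$ with unbounded support, there is $c\in(0,\infty)$ such that
$$\nu(z\,\cdot)\to c\,\pi(d\theta)\,\frac{dr}r\qquad\text{vaguely on }\mathbb R_+^d\setminus\{0\}.$$
In particular, $\nu\{x:az\le\langle y,x\rangle\le bz\}\to c\log(b/a)$ for all $y\in(0,\infty)^d$.

### Remarks

1. *Theorem 1 contains [BB, Theorem 1.1] and allows $\varepsilon=0$.* Given (1.1), put $\gamma=(1-p)/2$, $M=1+B_0A^{-p}$ and $y=|Ax|$. Then $B_0|x|^p\le My^p$, which is at most $y^{1-\gamma}/4$ when $y^\gamma\ge4M$. So (AL) holds with $\delta(s)=e^{-\gamma s}/4$ and $B=B_0+M(4M)^{p/\gamma}$. Since $U(s),V(s)\le C(1+s)$, second logarithmic moments imply (C).

2. Errors as large as $|x|/(\log|x|)^{1+\varepsilon}$ are now allowed.

3. If $B\le C(1+A)$, then (C) holds for *every* oscillating walk, by (3.2) below.

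4. For centred $\xi$, the condition $\mathbb E(\xi^+)^2<\infty$ already gives $\mathbb EH<\infty$, by (3.2). Chow [C] gives an exact criterion.

The main new step is the Green function estimate (2.2). It replaces the potential theory on the affine group and the Poisson equation used in [BB]. Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. A proposition on Markov chains

Write $Lf=Pf-f$. Suppose we have nonnegative Borel functions $f_t,k_t$ $(t\ge0)$ and $D$ on $\mathcal X$, and a set $I=\{x\in\mathcal X:|x|\le R\}$. For a measure $m$, put $\|m\|=\sup_{t\ge0}m(k_t)$. Assume:

- **(P1)** $f_t\le f_0$, the function $f_0$ is bounded on bounded sets, and $f_0(x)\to\infty$ as $|x|\to\infty$.
- **(P2)** $D$ and the $k_t$ are bounded by a common constant, $|Lf_0|\le D$, and $|Lf_t-k_t|\le D$ for all $t$.
- **(P3)** Every measure $m$ on $I^c$ satisfies $m(D)\le\frac14\|m\|$, and $m(K)\le C_K\|m\|$ for bounded $K$.

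**Proposition 5.** Every invariant Radon measure $\nu$ has the following properties.

(1) $\|\nu\|<\infty$ and $\nu(D)<\infty$.

(2) If $g$ is bounded and $Lg\in L^1(\nu)$, then $\nu(Lg)=0$.

(3) If $0\le f\le f_0$, $|Lf|\le D$, and the restriction of $\nu$ to $\{f=f_0\}$ has unbounded support, then $\nu(Lf)>0$.

If $\Psi$ is continuous, a nonzero invariant Radon measure exists.

*Proof.* **Step 1: the Green function.** Let $\sigma$ be the hitting time of $I$, and let $P_*$ be the restriction of the kernel $P$ to $I^c\times I^c$. For $x\notin I$, put $G_n^x=\sum_{j<n}P_*^j(x,\cdot)$ and $G^x=\lim G^x_n$.

Since $Pf_0\le f_0+C$, Dynkin's formula
$$\mathbb E_xf(X_{\sigma\wedge n})=f(x)+G_n^x(Lf) \tag{2.1}$$
holds whenever $|f|\le C(1+f_0)$. Apply it to $f_t$ and then to $f_0$, using $0\le f_t\le f_0$:
$$G_n^x(k_t)\le\mathbb E_xf_0(X_{\sigma\wedge n})+G_n^x(D)\le f_0(x)+2G_n^x(D)\le f_0(x)+\tfrac12\|G_n^x\|.$$
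Now $\|G_n^x\|\le Cn$ is finite. Taking the supremum over $t$ and then letting $n\to\infty$ gives
$$\|G^x\|\le2f_0(x),\qquad G^x(D)\le\tfrac12f_0(x). \tag{2.2}$$

In particular $G^x$ is finite on bounded sets, so $|X_n|\to\infty$ a.s. on $\{\sigma=\infty\}$. But $\mathbb E_xf_0(X_{\sigma\wedge n})\le\frac32f_0(x)$. By (P1) and Fatou's lemma, $\sigma<\infty$ a.s.

**Step 2: the classical excursion representation.** Let $\nu$ be Radon with $\nu P\le\nu$. Let $\nu_I$ and $\nu'$ be its restrictions to $I$ and $I^c$, and put $\omega=(\nu_IP)|_{I^c}$. Then $\omega(1+f_0)<\infty$.

Iterating $\nu'\ge\omega+\nu'P_*$ gives $\nu'\ge\gamma:=\sum_{j\ge0}\omega P_*^j$. The measure $\lambda=\nu'-\gamma$ satisfies $\lambda P_*\le\lambda$. Since $\sigma<\infty$ a.s., we have $\gamma P(I)=\omega(I^c)$. Hence
$$\nu(I)\ge\nu P(I)=\nu_IP(I)+\omega(I^c)+\lambda P(I)=\nu(I)+\lambda P(I).$$
So $\lambda P(I)=0$, and then $\lambda P_*^jP(I)=0$ for all $j$. Summing over $j$ gives $\lambda=0$. Thus
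$$\nu'=\sum_{j\ge0}\omega P_*^j=\int G^x\,\omega(dx). \tag{2.3}$$
This shows that $\nu P=\nu$ on $I^c$. The same holds on $I$, since there the total masses agree. Assertion (1) follows from (2.2) and (2.3).

**Step 3: proof of (2) and (3).** Let $|f|\le C(1+f_0)$ and $Lf\in L^1(\nu)$. By (2.3) and invariance,
$$\int\mathbb E_xf(X_\sigma)\,\omega(dx)=\nu'P(f1_I)=\nu_I(f)-\nu_IP(f1_I).$$
Also $\omega(f)=\nu_IP(f1_{I^c})$. Integrating (2.1) against $\omega$ and letting $n\to\infty$ therefore gives
$$\nu(Lf)=\lim_{n\to\infty}\omega P_*^n(f). \tag{2.4}$$
For bounded $f$ the limit is $0$, which proves (2).

For $f$ as in (3), formulas (2.1) and (2.2) give
$$P_*^nf(x)\ge\tfrac12f_0(x)-\sup_If_0$$
whenever $x\notin I$ and $f(x)=f_0(x)$. So there is a set $Y$ with $\nu'(Y)>0$ on which $P_*^nf\ge1$ for all $n$. By (2.3), $\omega P_*^j(Y)>0$ for some $j$. By (2.4), $\nu(Lf)\ge\omega P_*^j(Y)>0$.

**Step 4: existence** (compare Lin [L]). Fix $x_0\in I$ and let $\Gamma_n=\sum_{j\le n}P^j(x_0,\cdot)$. By Step 1, $\Gamma_n(I)\to\infty$. Decomposing at the last visit to $I$ and using (2.2) gives $\|\Gamma_n|_{I^c}\|\le C\,\Gamma_n(I)$.

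Hence $\Gamma_n/\Gamma_n(I)$ has a vague limit point $\nu$, and $\nu(I)\ge1$. For $0\le g\in C_c(\mathcal X)$, the function $Pg$ is continuous and nonnegative, and $|\Gamma_n(Pg)-\Gamma_n(g)|\le\sup g$. So $\nu(Pg)\le\nu(g)$. By Step 2, $\nu$ is invariant. ∎

## 3. Proof of Theorem 1

### Fluctuation identities

Renewal functions are unbounded and satisfy $U([s,s+h])\le U(h)$, and likewise for $V$. In particular they are subadditive on $[0,\infty)$.

The duality lemma [F, XII.2] states that
$$V=\sum_{n\ge0}\mathbb P(T>n,\,-S_n\in\cdot),\qquad U=\sum_{n\ge0}\mathbb P(\hat T>n,\,S_n\in\cdot).$$
Hence $\sum_{n\ge0}\mathbb P(T\ge n,S_n\ge-w)$ equals $V(w)+\mathbb P(H\ge-w)$. Conditioning on the last step shows that it also equals $1_{\{w\ge0\}}+\mathbb EV(w+\xi)$. This gives the classical identity
$$\mathbb EV(w+\xi)-V(w)=1_{\{w<0\}}\mathbb P(H\ge-w). \tag{3.1}$$
Take $w=0$ in (3.1) and in its analogue for $U$, and also integrate (3.1) over $w<0$. We get
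$$\mathbb EV(\xi^+)<\infty,\qquad\mathbb EU(\xi^-)<\infty,\qquad\mathbb EH=\mathbb E\int_0^{\xi^+}V(s)\,ds. \tag{3.2}$$

Define
$$v(w)=\int_0^1V(w-s)\,ds,\qquad k(y)=\int_y^{y+1}1_{\{u\ge0\}}\mathbb P(H>u)\,du.$$
The function $v$ is nondecreasing and $V(1)$-Lipschitz, and $V(w-1)\le v(w)\le V(w)$. By (3.1),
$$\mathbb Ev(w+\xi)-v(w)=k(-w). \tag{3.3}$$

The function $k$ is continuous, takes values in $[0,1]$, vanishes on $(-\infty,-1]$, and decreases to $0$ on $[0,\infty)$. It is bounded below by a positive constant on $[-\frac12,0]$, and $\int k=\mathbb EH$.

Decomposing at the last renewal in $[0,u]$ gives $\int_{[0,u]}\mathbb P(H>u-a)\,U(da)=1$ for $u\ge0$. Therefore
$$1_{\{y\ge0\}}\le(U*k)(y)\le1_{\{y\ge-1\}}. \tag{3.4}$$

### The perturbation

If $|Ax|>e^2B$, then (AL) gives $|\Psi(x)/(Ax)-1|\le e^{-2}+\frac14<\frac12$. So $\Psi(x)$ has the sign of $x$, and
$$\big|\log|\Psi(x)|-\log|Ax|\big|\le2B/|Ax|+2\delta(\log|Ax|). \tag{3.5}$$
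If $|Ax|\le e^2B$, then $|\Psi(x)|\le e^3B$.

Put $Z=Z_1+Z_2$, where
$$Z_1(w)=V(\eta)1_{\{w\le\eta-\xi+2\}},\qquad Z_2(w)=e^{-|w+\xi-\eta|}+\delta(|w+\xi|),$$
and $Z(-\infty)=V(\eta)$. Let $g$ be any $V(1)$-Lipschitz function with $0\le g\le V$, and set $g^\pm(x)=g(\log|x|)1_{\{\pm x>0\}}$. The two cases above give
$$|g^\pm(\Psi(x))-g^\pm(Ax)|\le C_1Z(\log|x|), \tag{3.6}$$
with $C_1$ independent of $g$.

### Verification of (P1)–(P3)

Define
$$f_t^\pm(x)=v(\log|x|-t)1_{\{\pm x>0\}},\qquad k_t^\pm(x)=k(t-\log|x|)1_{\{\pm x>0\}}.$$
Let $f_t=f_t^++f_t^-$, $k_t=k_t^++k_t^-$, and
$$D(x)=2C_1\,\mathbb EZ(\log|x|)+1_{\{|x|\le e\}}.$$
Condition (P1) is clear. By (3.3),
$$Lf_t^\pm(x)-k_t^\pm(x)=\mathbb E\big[f_t^\pm(\Psi(x))-f_t^\pm(Ax)\big]. \tag{3.7}$$
Condition (C) implies $\mathbb EV(\eta)<\infty$, so $D$ is bounded. Also $k_0\le1_{\{|x|\le e\}}$. Hence (3.6) gives (P2), and also $|Lf_0^+|\le D$.

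For (P3), let $r\ge1$ be an integer and $m$ a measure on $\{|x|>e^r\}$. Let $\tilde m$ be its image under $\log|\cdot|$. The function $k*\tilde m$ is bounded by $\|m\|$ and vanishes on $(-\infty,0]$. The lower bound on $k$ and (3.4) give
$$\tilde m[s,s+1]\le C\|m\|,\qquad\tilde m(-\infty,s]\le(U*k*\tilde m)(s)\le\|m\|\,U(s). \tag{3.8}$$
Consequently
$$m(D)\le C\|m\|\Big(\mathbb E\big[V(\eta)U(\eta-\xi+2);\,\eta-\xi+2>r\big]+\sum_{j\ge r}\mathbb E\sup_{[j,j+1]}Z_2\Big).$$
As $r\to\infty$, the first term tends to $0$ by (C). The second tends to $0$ by (D), because
$$\sum_{j\in\mathbb Z}\sup_{[j,j+1]}Z_2\le C\Big(1+\int_0^\infty\delta\Big)$$
whatever the values of $\xi$ and $\eta$. So (P3) holds with $R=e^r$ for large $r$. Proposition 5 applies, and gives the existence statement.

### Conclusion

Let $\nu$ be invariant and define
$$\kappa=\nu(Lf_0^+).$$
The function $f_0^+-f_t^+$ is bounded. Parts (1) and (2) of Proposition 5 therefore give $\nu(Lf_t^+)=\kappa$ for every $t$.

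The integrand in (3.7) tends to $0$ as $t\to\infty$. It is dominated by $C_1Z(\log|x|)$, which is $\nu\otimes\mathbb P$-integrable. Hence $\nu(k_t^+)\to\kappa$.

From now on, let $m$ be the image of $\nu|_{(0,\infty)}$ under $\log$. Using (3.8), we have shown that
$$\sup_{s\in\mathbb R}m[s,s+1]<\infty,\qquad(k*m)(t)\to\kappa. \tag{3.9}$$
If $\nu$ charges every neighbourhood of $+\infty$, then $\kappa>0$ by part (3) of Proposition 5. Otherwise $m$ is finite and $\kappa=0$.

**Proof of (i).** Let $K=k*(m|_{(1,\infty)})$. This function is bounded, vanishes on $(-\infty,0]$ and tends to $\kappa$. Since $U$ is unbounded and has bounded unit increments, $(U*K)(t)/U(t)\to\kappa$. By (3.4),
$$m(1,t]\le(U*K)(t)\le m(1,t+1].$$
With (3.9), this proves (i).

**Proof of (ii).** As in [BBE, BBD], we identify limit points by the Choquet–Deny theorem. It states that, for non-arithmetic $\xi$, bounded continuous solutions of $\Phi(s)=\mathbb E\Phi(s-\xi)$ are constant.

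Let $0\le\varphi\le1$ be 1-Lipschitz with compact support, and put $\Phi(t)=\int\varphi(w-t)\,m(dw)$. This is a bounded function. For large $t$, (3.6) applies to $g=\varphi(\cdot-t)$. Invariance and dominated convergence give
$$\Phi(t)-\mathbb E\Phi(t-\xi)\to0.$$

By (3.9), the translates $m(t+\cdot)$ are vaguely relatively compact. Let $m_\infty$ be a limit point as $t\to\infty$. Then $s\mapsto\int\varphi(w-s)\,m_\infty(dw)$ solves the Choquet–Deny equation, so it is constant. As $\varphi$ is arbitrary, $m_\infty=c_\infty\,dw$ for some $c_\infty\ge0$.

If $\mathbb EH<\infty$, then $\sum_j\sup_{[j,j+1]}k<\infty$, and (3.9) gives $c_\infty\mathbb EH=\kappa$. If $\mathbb EH=\infty$, then $c_\infty\int_{-1}^Mk\le\kappa$ for all $M$, so $c_\infty=0$. In both cases the limit point is unique. ∎

## 4. Proof of Theorem 2

With probability $\frac12$, replace $(\Psi,A,B,\delta)$ by $(\mathrm{id},1,1,0)$. This preserves $\nu$, $U$ and the hypotheses, and doubles $V$. So we may assume that $\xi$ is not supported on any coset of a lattice.

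Choose $a_n$, regularly varying of index $1/\alpha$, such that $S_n/a_n$ converges to a stable law. Its density $q$ is bounded and continuous, and $q(0)>0$. We use three known facts.

- The sequence $\max_{j\le n}|S_j|/a_n$ is tight, by the functional limit theorem.
- The function $U$ is regularly varying of index $\beta=\alpha\rho$ (Rogozin [R]; see also [VW]).
- For fixed $\varepsilon>0$, $a_n\mathbb P(S_n\in[y,y+\varepsilon))=\varepsilon q(y/a_n)+o(1)$ uniformly in $y$ (Stone [S]).

Let $m$ be as in (3.9).

**Claim.** Fix $h>0$ and $0<\varepsilon<1$. If $t\to\infty$ and $t'/t\to1$, then
$$m[t'-\varepsilon,t'+h+2\varepsilon]\ge(1-o(1))\,m[t,t+h]. \tag{4.1}$$

To prove it, choose $n=n(t,t')\to\infty$ with $|t'-t|=o(a_n)$ and $a_n=o(t)$.

*The walk reaches the required level.* Let $N_n(y)$ count the indices $1\le j\le n$ with $S_j\in[y,y+\varepsilon)$. The sequence $b_n=\sum_{j\le n}1/a_j$ is regularly varying of positive index. Stone's theorem gives
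$$\mathbb EN_n(y_n)\sim\varepsilon q(0)b_n\qquad\text{whenever }y_n=o(a_n).$$
Indeed, for small fixed $\gamma>0$, the indices $j\le\gamma n$ contribute at most $Cb_{\lfloor\gamma n\rfloor}$, and $y_n/a_j\to0$ uniformly over the others.

By the strong Markov property,
$$\mathbb EN_n(t'-t)\le\mathbb P(N_n(t'-t)\ge1)\Big(1+\sup_{|y|\le\varepsilon}\mathbb EN_n(y)\Big).$$
Hence $\mathbb P(N_n(t'-t)\ge1)\to1$.

*The perturbations are small.* Put $t_*=\sqrt{ta_n}=o(t)$. Then $\mathbb P(\max_{j\le n}|S_j|\le t_*)\to1$. Splitting a path at its first maximum and using duality gives
$$\sum_{j\ge0}\mathbb P\Big(\max_{i\le j}|S_i|\le t_*\Big)\le U(t_*)V(2t_*).$$
So eventually $n\le2U(t_*)V(2t_*)=o(t^2)$. By (C),
$$n\,\mathbb P(\eta>t/3,\ \xi\le2t_*)\le2\,\mathbb E\big[U((\eta-\xi)^+)V(\eta);\ \eta>t/3\big]\to0.$$
Also $n\,\mathbb E\delta(t/2)\to0$. Thus, with probability tending to one,
$$\max_{j\le n}|S_j|\le t_*,\qquad\max_{j\le n}\eta_j\le t/3,\qquad2\sum_{j\le n}\big(e^{-t/6}+\delta_j(t/2)\big)\le\varepsilon.$$

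On this event, take $x\ge e^t$ in $\mathcal X$ and $j\le n$, and apply $\Psi_j,\Psi_{j-1},\dots,\Psi_1$ in turn. By induction, the logarithm of each linear image is at least $t-2t_*-1\ge t/2$. So (3.5) applies at every step, and
$$|\log(\Psi_1\circ\dots\circ\Psi_j(x))-\log x-S_j|\le\varepsilon.$$

*Comparison.* Let $J=[e^t,e^{t+h}]$ and $J'=[e^{t'-\varepsilon},e^{t'+h+2\varepsilon}]$. As in [BB, Lemma 3.2], invariance makes
$$M_j=\nu\{x:\Psi_1\circ\dots\circ\Psi_j(x)\in J'\}$$
a nonnegative martingale. We have just shown that $\mathbb P(\sup_jM_j\ge\nu(J))\to1$. The maximal inequality gives (4.1).

**End of the proof.** For fixed $\gamma,\ell>0$ and $u\in\mathbb R$, Theorem 1(i) and (3.9) give
$$\int_t^{(1+\gamma)t}m[t'+u,t'+u+\ell]\,dt'=\ell\,\kappa\big((1+\gamma)^\beta-1\big)U(t)+o(U(t)).$$
Average (4.1) over $t'\in[t,(1+\gamma)t]$. Let $t\to\infty$, then $\gamma\to0$, then $\varepsilon\to0$. This gives
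$$\limsup_{t\to\infty}\frac t{U(t)}\,m[t,t+h]\le\kappa\beta h.$$
With the intervals exchanged, (4.1) reads $m[t,t+h]\ge(1-o(1))\,m[t',t'+h-3\varepsilon]$. The same averaging gives the matching lower bound. Take $t=\log(az)$ and $h=\log(b/a)$. ∎

## 5. Proofs of Theorem 3 and the Corollary

Let $\nu$ be logarithmic and invariant, and put $F(s)=\nu\{|x|\le e^s\}$. The increments $F(s+1)-F(s)$ are bounded above on $\mathbb R$, and bounded below by a positive constant for large $s$. Define the bounded function
$$\Delta(s)=\mathbb EF(s-\xi)-F(s)=\mathbb E\big[F(s-\xi)-\nu\{x:|\Psi(x)|\le e^s\}\big]. \tag{5.1}$$

Since $\mathbb ES_{T\wedge n}=0$, we have $\mathbb E|S_{T\wedge n}|\le2\mathbb EH$. Therefore
$$\Big|\mathbb E\sum_{j<T\wedge n}\Delta(s-S_j)\Big|=|\mathbb EF(s-S_{T\wedge n})-F(s)|\le C.$$
Integrate over $s\in[0,1]$. By duality, we get $|\int\Delta\,dv_n|\le C$ for finite measures $dv_n$ increasing to $dv$. This has the following consequence.

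> **(∗)** Suppose that $\Delta\ge g_1-g_2$ on $[0,\infty)$, or that $-\Delta\ge g_1-g_2$ there, where $g_1,g_2\ge0$ and $\int g_2\,dv<\infty$. Then $\int g_1\,dv<\infty$.

Since $U((\eta-\xi)^+)\le C(1+\eta+\xi^-)$, condition (C) follows from
$$\mathbb E[\xi^-V(\eta)]<\infty\quad\text{and}\quad\mathbb E[\eta V(\eta)]<\infty. \tag{5.2}$$
By (3.2) and subadditivity, $\mathbb E[\xi^+V(\xi^+)]<\infty$. So it suffices to check the second bound on an event $\{\eta\ge\eta_0,\ \xi\le\gamma\eta\}$, for any constants $\eta_0,\gamma>0$.

**The affine recursion.** Let $\Psi(x)=Ax+Q$ and $s\ge0$. We bound the bracket in (5.1) from below.

If $s<\eta-1$, then $|\Psi(x)|\le e^s$ forces $B/2\le|Ax|\le2B$. The set of such $x$ has $\nu$-measure at most $C$. So the bracket is at least
$$F(s-\xi)-C\ge c(s-\xi)^+-C'1_{\{s\le\xi+s_1\}}$$
for suitable constants $C'$ and $s_1$. The last term is $dv\otimes\mathbb P$-integrable by (3.2).

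If $s\ge\eta-1$, then $|\Psi(x)|\le e^s$ forces $|Ax|\le e^s+B$. So the bracket is at least
$$-\big[F(s-\xi+e^{\eta-s})-F(s-\xi)\big].$$
For all $a\in\mathbb R$ and $h>0$,
$$\int_a^{a+1}[F(s+h)-F(s)]\,ds=\int_a^{a+h}[F(s+1)-F(s)]\,ds\le Ch.$$
Use this on the intervals $s\in[\eta+j,\eta+j+1]$, $j\ge-1$, with $h=e^{-j}$. Since $dv\le V(1)\,ds$, this negative part is also $dv\otimes\mathbb P$-integrable.

Now (∗) gives
$$\mathbb E\int_0^{(\eta-1)^+}(s-\xi)^+\,dv(s)<\infty. \tag{5.3}$$
As $V(\eta)\le v(\eta-1)+V(2)$, this implies the first bound in (5.2).

**Proof of (a).** If $\eta$ is large and $\xi\le\eta/(2\lambda)$, the integral in (5.3) is at least
$$\frac\eta{2\lambda}\big(v(\eta-1)-v(\eta/\lambda)\big)\ge c\,\eta V(\eta).$$
This gives the second bound in (5.2).

**Proof of (b).** The affine system gives the first bound in (5.2). For the other system and $s\ge\log b$,
$$-\Delta(s)=\mathbb E\,\nu\{x:e^s<Ax\le e^s+B\}\ge\mathbb E\big[F(\eta-\xi)-F(\eta/2-\xi);\ \eta\ge2s\big].$$
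If $\eta$ is large and $\xi\le\eta/4$, the difference is at least $c\eta$. So (∗) gives the second bound.

**Proof of (c).** Here $\Psi(x)\ge Ax$, so $\Delta\ge0$. By (∗) and Fubini's theorem,
$$\int\mathbb E\big[v(\log\Psi(x))-v(\log Ax)\big]\,\nu(dx)=\int\Delta\,dv<\infty.$$
By Blackwell's theorem, $v'(s)=V(s)-V(s-1)\to1/\mathbb E\hat H>0$. Restrict the expectation to an event $\{-M\le\xi\le0\}$ of positive probability. This shows that the integrand is at least $c\,\delta(\log x)$ for large $x$. Since $\nu$ is logarithmic, $\sum_j\delta(j)<\infty$. ∎

**Proof of the Corollary.** With finite variance, both ladder heights have finite mean, so $U$ and $V$ are asymptotically linear. Splitting according to whether $\xi\le\eta/2$ shows that (C) is equivalent to $\mathbb E\eta^2<\infty$. Necessity is then Theorem 3(a).

Conversely, Theorem 1 provides a nonzero invariant measure obeying the law at both ends. Suppose its support $K$ were compact. Then $\Psi(K)\subset K$ a.s. Since $\mathbb P(A>1)>0$, the set $K$ would be a single common fixed point, which is excluded. So one of the two constants is positive. ∎

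## 6. Proof of Theorem 4

Put $\xi=\log\|A\|$, $\eta=\log B$, $\Pi_n=A_1\cdots A_n$, and
$$\operatorname{dist}(x,y)=|\bar x-\bar y|+\big|\log|x|-\log|y|\big|.$$
Lipschitz functions on the cone are understood with respect to this distance.

Let $g$ be a product of $n\ge1$ matrices satisfying the entry-ratio bound. Its entry ratios are at most $\varkappa^2$. Hence $\varkappa^{-2}\|g\|\le|g\theta|\le\|g\|$ on the simplex, and $\theta\mapsto\log|g\theta|$ is Lipschitz uniformly in $g$. Birkhoff's contraction theorem for the Hilbert metric [Bi] gives $q<1$ such that
$$|\overline{g\theta}-\overline{g\theta'}|\le Cq^n|\theta-\theta'|. \tag{6.1}$$
The same holds for transposes. In particular, $\pi$ exists and is unique.

**Step 1: a martingale height.** We use the standard martingale corrector. The function $\ell(\theta)=\mathbb E\log|A\theta|$ is Lipschitz, and $\pi(\ell)$ is the Lyapunov exponent, which is $0$. By (6.1),
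$$\chi(\theta)=\sum_{n\ge0}\mathbb E\,\ell(\overline{\Pi_n\theta})$$
converges and is Lipschitz. Put $W(x)=\log|x|+\chi(\bar x)$ and $\zeta_\theta=W(A\theta)-W(\theta)$. Then
$$\mathbb E\zeta_\theta=0,\qquad|\zeta_\theta-\xi|\le C_0.$$
Both relations persist, with the same $C_0$, when $A$ is replaced by $\Pi_N$.

Some product $g$ has $\lambda_g\ne1$. Considering its powers, we find $N$ with $\mathbb P(|\log\|\Pi_N\||>C_0+1)>0$. Replace $\Psi$ by the composition of $N$ independent copies. This preserves $\nu$, $\pi$ and $W$. It also preserves the hypotheses, with $\varkappa^2$ in place of $\varkappa$; for the density condition, use $\lambda_{g^N}=\lambda_g^N$. We may therefore assume
$$\inf_\theta\mathbb E|\zeta_\theta|>0.$$

**Step 2: applying Proposition 5.** Define
$$k(\theta,s)=\mathbb E(\zeta_\theta-s)^+-(-s)^+,\qquad f_t=(W-t)^+,\qquad k_t(x)=k(\bar x,t-W(x)),$$
with $f_t(0)=k_t(0)=0$. Then $\mathbb Ef_t(Ax)-f_t(x)=k_t(x)$.

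The function $k$ is continuous and 1-Lipschitz in $s$, and $k(\theta,0)=\frac12\mathbb E|\zeta_\theta|$. Using $\mathbb E\zeta_\theta=0$, we get for some $c_0>0$
$$c_0\,1_{\{|s|\le c_0\}}\le k(\theta,s)\le\bar k(s):=\mathbb E(|\xi|+C_0-|s|)^+. \tag{6.2}$$
Since $\mathbb E\xi^2<\infty$, we have $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}\bar k<\infty$.

Let $f$ be Lipschitz with $0\le f(x)\le C(1+\log^+|x|)$, and write $w=\log|x|$. Separating the cases $|Ax|\le2B$ and $|Ax|>2B$ gives
$$|f(\Psi(x))-f(Ax)|\le C'Z(w),\qquad Z(w)=(1+\eta)1_{\{w\le\eta-\xi+C\}}+e^{-|w+\xi-\eta|}. \tag{6.3}$$
Here $C'$ depends on $f$ only through its Lipschitz and growth constants. In particular, (6.3) holds uniformly for the $f_t$. By the moment assumptions, $\mathbb EZ$ is bounded and $\sum_{j\ge0}\sup_{[j,j+1]}\mathbb EZ<\infty$.

Set $D(x)=C'\,\mathbb EZ(\log|x|)+k_0(x)$. Then (P1) and (P2) hold.

By (6.2), a measure $m$ carried outside a large ball gives mass at most $C\|m\|$ to each annulus $\{j\le\log|x|\le j+1\}$. The suprema of $D$ over these annuli, $j\ge0$, are summable. So (P3) holds for large $R$.

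By Proposition 5, $\nu$ is uniformly bounded on the annuli, $\nu(D)<\infty$, and $\nu(Lf_t)=\nu(Lf_0)=:\kappa>0$. Dominated convergence in (6.3) then gives
$$\nu(k_t)\to\kappa\in(0,\infty). \tag{6.4}$$

**Step 3: limit points.** Let $\nu_\infty$ be a vague limit point of $\nu(e^t\,\cdot)$ on $\mathbb R^d_+\setminus\{0\}$. It too is uniformly bounded on annuli.

Let $F\ge0$ be Lipschitz with compact support, and put $F_t(x)=F(e^{-t}x)$. By (6.3), invariance and dominated convergence, $\nu(F_t)-\mathbb E\,\nu(F_t\circ A)\to0$. Also $\nu(F_t\circ A)$ is bounded uniformly in $t$ and $A$. Hence $\nu_\infty$ is invariant under the linear system $x\mapsto Ax$.

We identify $\nu_\infty$ by a martingale argument of Choquet–Deny type, as used for matrix products in [GL]. Let $\varphi\ge0$ be Lipschitz on $\mathbb R$ with compact support. Let
$$\mathcal K=\{y\in(0,\infty)^d:\max y_i\le\varkappa\min y_i\},$$
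a cone preserved by $A^\top$. On $\mathcal K$, define
$$h(y)=\int\varphi(\log\langle y,x\rangle)\,\nu_\infty(dx).$$
The function $h$ is bounded and Lipschitz, and $\mathbb Eh(A^\top y)=h(y)$.

With $Y_n=\Pi_n^\top y$, the bounded martingale $h(Y_n)$ converges. So for each $j$, the functions
$$g\mapsto\mathbb E|h(g^\top Y_n)-h(Y_n)|$$
tend to $0$ in mean under the law of $\Pi_j$. They are equicontinuous, so they tend to $0$ at every positive matrix in its support. Thus $\mathbb Eh(g^\top Y_n)\to h(y)$ for every finite product $g$ and every $y\in\mathcal K$.

Apply this to the pairs $(g^{j+1},y)$ and $(g^j,\lambda_gy)$:
$$|h(y)-h(\lambda_gy)|\le\sup_{y'\in\mathcal K}\big|h((g^\top)^{j+1}y')-h(\lambda_g(g^\top)^jy')\big|.$$
By the Perron–Frobenius theorem, the right side tends to $0$ as $j\to\infty$. The density assumption now gives $h(ay)=h(y)$ for all $a>0$. Then $h(y)=\mathbb Eh(\Pi_n^\top y)$ and (6.1) show that $h$ is constant.

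Let $\mathbf 1=(1,\dots,1)$. Taking $y=a\mathbf 1$ shows that the image of $\nu_\infty$ under $\log|\cdot|$ is translation invariant. So it equals $c_\infty\,dw$, and $h\equiv c_\infty\int\varphi$.

Let $\psi$ be Lipschitz on the simplex and fix a point $\theta_0$ there. By invariance and (6.1),
$$\begin{aligned}\int\psi(\bar x)\varphi(\log|x|)\,\nu_\infty(dx)&=\mathbb E\int\psi(\overline{\Pi_nx})\,\varphi(\log\langle\Pi_n^\top\mathbf 1,x\rangle)\,\nu_\infty(dx)\\&=\big(\mathbb E\psi(\overline{\Pi_n\theta_0})+O(q^n)\big)\,c_\infty\int\varphi.\end{aligned}$$
Letting $n\to\infty$ gives $\nu_\infty=c_\infty\,\pi(d\theta)\,dr/r$.

**Step 4: the constant.** By (6.2) and the uniform bound on annuli, we may pass to the limit in (6.4):
$$\kappa=c_\infty\iint k(\theta,s)\,ds\,\pi(d\theta)=\frac{c_\infty}2\int\mathbb E\zeta_\theta^2\,\pi(d\theta).$$
The last integral is positive and finite. So $c_\infty$ is positive and is the same for all limit points, which proves the convergence.

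For $y\in(0,\infty)^d$, the set $\{x:a\le\langle y,x\rangle\le b\}$ is compact in $\mathbb R_+^d\setminus\{0\}$. Under the limit measure it has null boundary and mass $c_\infty\log(b/a)$. This gives the last assertion. ∎

## References

[AI] G. Alsmeyer, A. Iksanov, Recurrence and transience of random difference equations in the critical case, *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023).

[BBE] M. Babillot, P. Bougerol, L. Elie, The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case, *Ann. Probab.* 25 (1997).

[Bi] G. Birkhoff, Extensions of Jentzsch's theorem, *Trans. Amer. Math. Soc.* 85 (1957).

[BB] S. Brofferio, D. Buraczewski, On unbounded invariant measures of stochastic dynamical systems, *Ann. Probab.* 43 (2015), 1456–1492.

[BBD] S. Brofferio, D. Buraczewski, E. Damek, On the invariant measure of the random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case, *Ann. Inst. H. Poincaré Probab. Statist.* 48 (2012).

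[BPP] S. Brofferio, M. Peigné, T. D. C. Pham, On the affine recursion on $\mathbb R_+^d$ in the critical case, *ALEA* 18 (2021).

[Bu] D. Buraczewski, On invariant measures of stochastic recursions in a critical case, *Ann. Appl. Probab.* 17 (2007).

[C] Y. S. Chow, On moments of ladder height variables, *Adv. Appl. Math.* 7 (1986).

[DKW] D. Denisov, D. Korshunov, V. Wachtel, *At the Edge of Criticality: Markov Chains with Asymptotically Zero Drift*, arXiv:1612.01592.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[GMX] I. Grama, S. Mentemeier, H. Xiao, On the tails of the invariant measure for multidimensional affine stochastic recursions in the critical case, arXiv:2609.25944 (2026).

[GL] Y. Guivarc'h, É. Le Page, Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions, *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).

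[K] K. Kolesko, Tail homogeneity of invariant measures of multidimensional stochastic recursions in a critical case, *Probab. Theory Related Fields* 156 (2013).

[L] M. Lin, Conservative Markov processes on a topological space, *Israel J. Math.* 8 (1970).

[R] B. A. Rogozin, On the distribution of the first ladder moment and height and fluctuations of a random walk, *Theory Probab. Appl.* 16 (1971).

[S] C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, *Ann. Math. Statist.* 36 (1965).

[VW] V. Vatutin, V. Wachtel, Local probabilities for random walks conditioned to stay positive, *Probab. Theory Related Fields* 143 (2009).
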